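\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact Liquid-Gas Boundary and Equation of State of the Striped Quantum Droplet in a Bose Gas with 1D Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We treat analytically the self-bound stripe state of a three-dimensional Bose mixture with 1D spin-orbit coupling, which has so far been described by numerical fits to the Lee-Huang-Yang energy. The line on which the droplet density vanishes is obtained to all orders in the scattering lengths, together with the density, shape and critical atom number of the droplet near that line. At weak coupling we derive the equation of state at all densities, and show that the equilibrium density is unique and vanishes continuously. The coefficient of the $n^{3/2}$ term in the energy per particle is not constant, as the fits suggested, but proportional to $[1-(\Omega/4E_r)^2]^2$, where $\Omega$ is the Raman coupling and $E_r$ the recoil energy. As $\Omega$ approaches $4E_r$, the droplet is stabilized instead by a three-body term, which we find in closed form in that limit.
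\end{abstract}

\maketitle

\paragraph{Introduction.} In a dilute Bose gas the Lee-Huang-Yang (LHY) energy \cite{lhy} is normally a small addition to the mean-field (MF) energy. Petrov showed that it becomes decisive in a binary mixture whose inter-species attraction just outweighs the intra-species repulsion. Instead of collapsing, such a mixture forms a self-bound quantum droplet \cite{petrov2015}, as observed in $^{39}$K \cite{cabrera,semeghini}. A Rabi coupling between the components changes the low-density equation of state and can evaporate the droplet \cite{cappellaro}. For that case Lavoine \emph{et al.} \cite{lavoine} solved the two-body problem exactly and showed that the LHY energy crosses over to a two-body and a three-body term (see also Ref.~\cite{petrov2014}).

Raman lasers provide a coherent coupling together with a one-dimensional (1D) spin-orbit coupling (SOC) \cite{lin}. When the Raman coupling (RC) $\Omega$ is below four recoil energies, the lowest band has two minima, and condensation in both gives the supersolid stripe phase \cite{ho,li2012,li2017,chisholm}. Sachdeva \emph{et al.} \cite{sachdeva} found self-bound stripes in two dimensions, using the LHY energy of a mixture without SOC. In three dimensions, S\'anchez-Baena \emph{et al.} \cite{sanchez} and Xiong and Yin \cite{xiong} computed the LHY energy of the stripe state numerically. In the notation of Ref.~\cite{xiong}, they fitted the energy per particle by
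\begin{equation}
\varepsilon/E_r=c_0+(c_1+c_2)\,\bar n+c_3\,\bar n^{3/2},\qquad \bar n=Un/E_r ,
\label{fit}
\end{equation}
where $n$ is the density, $U$ is the intra-species coupling, $c_1<0$ comes from the MF energy, and $c_2,c_3$ come from the LHY energy. Both groups found that $c_2$ grows roughly as $\Omega^2$ while $c_3$ stays constant, so that the droplet density falls to zero at a critical RC. These results are restricted to the Bogoliubov approximation, and Xiong and Yin note that their fit of $c_3$ fails above $3E_r$.

In this work we replace the fit by a derivation. We first locate the liquid-gas boundary to all orders in the scattering lengths, and find the density and shape of the droplet near it. We then obtain the weak-coupling equation of state at all densities. It gives every coefficient in Eq.~(\ref{fit}), corrects the value of $c_3$, and supplies a missing term that dominates near $\Omega=4E_r$.

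Three ingredients are taken from earlier work. The two-body $T$ matrix with SOC was formulated in Refs.~\cite{zhang,gu}; Gu \emph{et al.} \cite{gu} wrote it in terms of three-dimensional momentum sums and used it to study resonances. The view of the stripe state as a mixture of two dressed condensates is that of Refs.~\cite{lin,chisholm}, and Hirthe and Tarruell \cite{hirthe} point out that its MF energy can be nearly cancelled. Expanding about the point of vanishing MF energy follows Refs.~\cite{petrov2015,lavoine}.

\paragraph{Boson mixture with SOC.} We set $\hbar$, the mass and the recoil momentum $k_r$ to one, so that $E_r=1/2$, and write $w=\Omega/4E_r$. The Hamiltonian is
\begin{equation}
H=\int d^3r\Big[\Psi^\dagger h\Psi+\frac12\sum_{\rho\rho'}g_{\rho\rho'}\Psi^\dagger_\rho\Psi^\dagger_{\rho'}\Psi_{\rho'}\Psi_\rho\Big],\qquad
h=\frac{(\mathbf p-\mathbf e_x\sigma_z)^2}{2}+w\sigma_x .
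\end{equation}
The contact couplings are regularized by $1/g_{\rho\rho'}=1/(4\pi a_{\rho\rho'})-\int_{\mathbf q}q^{-2}$, where $\int_{\mathbf q}=\int d^3q/(2\pi)^3$. We take $a_{\uparrow\uparrow}=a_{\downarrow\downarrow}=a$ and $a_{\uparrow\downarrow}=a'$, and define $a_{d,s}=(a\pm a')/2$ and $U_{d,s}=4\pi a_{d,s}$. As usual, decay into molecules is ignored.

With $E_0=-w^2/2$ and $D=p_x\sigma_z-w\sigma_x$, the single-particle Hamiltonian and its bands are
\begin{equation}
K\equiv h-E_0=\tfrac12p_\perp^2+\tfrac12(D-1)^2,\qquad
\epsilon_\tau=\tfrac12p_\perp^2+\tfrac12(\xi-\tau)^2,\qquad \xi=\sqrt{p_x^2+w^2},
\end{equation}
where $\tau=+1$ labels the lower band and $\tau=-1$ the upper one. Unless stated otherwise, $w=\sin\theta<1$. The minima then lie at $p_x=\pm k_1$ with $k_1=\sqrt{1-w^2}$, and the effective mass along $x$ is $1/k_1^2$. Their spinors are $u_+=(\cos\frac\theta2,-\sin\frac\theta2)^T$ and $u_-=(\sin\frac\theta2,-\cos\frac\theta2)^T$. The stripe state
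\begin{equation}
\phi=\sqrt{n/2}\,\big(u_+e^{ik_1x}+u_-e^{-ik_1x}\big)
\label{stripe}
\end{equation}
has density $n(1+w\cos2k_1x)$, and its spin density $\phi^\dagger\sigma_z\phi$ vanishes everywhere.

\paragraph{Scattering at the band minima.} Consider two atoms with total momentum $P\mathbf e_x$, relative momentum $\mathbf q$ and energy $E$. We use the spin states
\[
|1\rangle,|2\rangle=\frac{|{\uparrow\uparrow}\rangle\mp|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad
|3\rangle,|4\rangle=\frac{|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle}{\sqrt2}.
\]
The free Hamiltonian minus $E$ is $A+M$, where $A=q^2+P^2/4+1-E$. The matrix $M$ is symmetric, with nonzero elements $M_{12}=-P$, $M_{23}=2w$ and $M_{34}=-2q_x$. The interaction acts only in the triplet states $1,2,3$, with scattering lengths $\mathsf a=\mathrm{diag}(a,a,a')$. Summing the ladder series gives \cite{zhang,gu}
\begin{equation}
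T=4\pi\big(\mathsf a^{-1}+\Pi^P\big)^{-1},\qquad
\Pi^P_{ij}=4\pi\int_{\mathbf q}\Big[(A+M)^{-1}_{ij}-\frac{\delta_{ij}}{q^2}\Big],\quad i,j\le3 .
\label{T}
\end{equation}

We need $T$ at the threshold $E=2E_0$. Two atoms in opposite minima have $P=0$ and spin state $u_+u_-+u_-u_+=\sqrt2\,\mathbf s_0$, with $\mathbf s_0=(0,w,-1)^T$. Two atoms in the minimum $+k_1$ have $P=2k_1$ and spin state $u_+u_+=\mathbf s_1/\sqrt2$, with $\mathbf s_1=(k_1,1,-w)^T$. The interaction energy density of dilute populations $n_\pm$ is therefore $2\pi a_{++}(n_+^2+n_-^2)+4\pi a_{+-}n_+n_-$, where
\begin{equation}
a_{+-}=\mathbf s_0^T\big(\mathsf a^{-1}+\Pi^0\big)^{-1}\mathbf s_0,\qquad
a_{++}=\tfrac12\,\mathbf s_1^T\big(\mathsf a^{-1}+\Pi^{2k_1}\big)^{-1}\mathbf s_1 .
\label{amps}
\end{equation}

The momentum integrals are carried out in Appendix A. For $P=0$ they are elementary:
\begin{equation}
\Pi^0=-\begin{pmatrix}\sqrt{1+w^2}&0&0\\0&\lambda&\pi w/2\\0&\pi w/2&0\end{pmatrix},\qquad
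\lambda=\sqrt{1+w^2}-w\arsinh w ,
\label{Pi0}
\end{equation}
so that
\begin{equation}
a_{+-}=\frac{w^2/a'+1/a-\lambda-\pi w^2}{(1/a-\lambda)/a'-\pi^2w^2/4}.
\label{apm}
\end{equation}
For $P=2k_1$ a single quadrature remains:
\begin{equation}
\Pi^{2k_1}=\begin{pmatrix}-\sqrt{1+w}&\sqrt{1-w}&0\\ \sqrt{1-w}&-\sqrt{1+w}&0\\0&0&0\end{pmatrix}
+\frac1\pi\int_1^\infty dt\bigg[J(t)\,\boldsymbol\chi\boldsymbol\chi^T-\sqrt{\frac{2}{t-1}}\,|3\rangle\langle3|\bigg],
\label{Pi1}
\end{equation}
where
\[
\boldsymbol\chi=(k_1w,\;wt,\;k_1^2-t^2)^T,\qquad
J(t)=\frac{\artanh\eta}{(t^2-k_1^2)^{3/2}(t^2-1)^{1/2}},\qquad
\eta=\frac1t\sqrt{\frac{2(t^2-k_1^2)}{t+1}} .
\]
At weak RC this is also elementary, and still valid to all orders in $a$ and $a'$:
\begin{equation}
a_{++}=a+\frac{w^2}{2}\bigg[a^2-a+\frac{a'(1-\pi a/2)^2}{1-a'}\bigg]+o(w^2).
\label{app}
\end{equation}

\paragraph{Self-bound quantum droplet near the critical line.} At low density only the neighborhoods of the two minima are occupied. Momentum conservation prevents a low-energy collision from changing $n_+-n_-$, so the system is a binary mixture. Its density and spin couplings are
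\[
G_{d,s}=2\pi(a_{++}\pm a_{+-}).
\]
For $G_s>0$ an imbalance costs the energy $\frac12G_s(n_+-n_-)^2$. The two minima are then equally populated, and the state is striped.

We use the standard low-density expansion for a balanced mixture of unit masses \cite{larsen,petrov2015}. Its energy density is $\frac12G_dn^2+C[(G_sn)^{5/2}+(G_dn)^{5/2}]$ with $C=8/(15\pi^2)$, up to terms of order $n^3\ln n$. The substitution $x=k_1\tilde x$ makes our mass isotropic, and replaces $n$ by $k_1n$ and $G_{d,s}$ by $G_{d,s}/k_1$. Transforming back gives the energy density
\begin{equation}
\mathcal E=E_0n+\frac12G_dn^2+\frac{C}{k_1}\Big[(G_sn)^{5/2}+(G_dn)^{5/2}\Big]+O(n^3\ln n).
\label{universal}
\end{equation}

The dilute gas is stable for $G_d>0$. For small negative $G_d$ the last term in the brackets has relative size $|G_d/G_s|^{5/2}$, and we drop it as in Ref.~\cite{petrov2015}. The pressure then vanishes at the droplet density
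\begin{equation}
n_d=\frac{25\pi^4}{64}\,(1-w^2)\,\frac{G_d^2}{G_s^5}.
\label{nd}
\end{equation}
As $G_d\to0^-$ this density tends to zero, so the expansion (\ref{universal}) becomes asymptotically exact, whether or not $ak_r$ is small. The striped droplet therefore emerges from zero density on the line
\begin{equation}
a_{++}+a_{+-}=0,\qquad a_{++}>0,
\label{line}
\end{equation}
with the amplitudes given by Eqs.~(\ref{amps})--(\ref{Pi1}). On this line the inequality is the condition $G_s>0$. To first order in the couplings,
\[
G_d=U_d(1+w^2/2),\qquad G_s=U_s(1-w^2)-U_dw^2/2 ,
\]
so the inequality holds at weak coupling for every fixed $w<1$.

For $w\ge1$ there is one minimum, and the pair spin state is $(0,1,-1)^T/\sqrt2$. The gas loses its stability at the zero of the corresponding amplitude, where $1/a+1/a'+\Pi^0_{22}+\Pi^0_{33}+2\Pi^0_{23}=0$. By Eq.~(\ref{Pi0gen}) this is
\begin{equation}
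\frac1a+\frac1{a'}=\sqrt{2w}+\sqrt{w-1}+2w\arcsin\frac1{\sqrt w}+w\ln\frac{1+\sqrt{w-1}}{\sqrt2+\sqrt w}.
\label{line2}
\end{equation}
It joins the line (\ref{line}) at $w=1$, where $a_{+-}=2a_{++}$ and the right-hand side is $\pi+\sqrt2-\ln(1+\sqrt2)$. For $w\gg1$ the right-hand side tends to $2\sqrt{2\Omega}$, the value for a purely Rabi-coupled mixture \cite{lavoine}.

A finite droplet near the line (\ref{line}) is the stripe state with $\sqrt n$ replaced by a slowly varying envelope $\psi(\mathbf r)$. Its energy density is Eq.~(\ref{universal}) with $n=|\psi|^2$, plus $\frac12|\nabla_\perp\psi|^2+\frac12k_1^2|\partial_x\psi|^2$. We put $\psi=\sqrt{n_d}\,\tilde\psi$ and $(x/k_1,y,z)=\zeta\tilde{\mathbf r}$, with $\zeta^2=3/(|G_d|n_d)$. The envelope then obeys
\[
\big(-\tfrac12\tilde\nabla^2-3\tilde\psi^2+\tfrac52\tilde\psi^3\big)\tilde\psi=\tilde\mu\tilde\psi .
\]
This is Petrov's equation. Its spherical droplet solution exists, at least as a metastable state, for $\tilde N=\int\tilde\psi^2d^3\tilde r\gtrsim18.65$ \cite{petrov2015}. Since $N=k_1n_d\zeta^3\tilde N$, the aspect ratio and the critical atom number are
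\begin{equation}
\frac{R_x}{R_\perp}=\sqrt{1-w^2},\qquad
N_c\approx18.65\,\frac{24\sqrt3}{5\pi^2}\Big(\frac{G_s}{|G_d|}\Big)^{5/2}\approx15.7\Big(\frac{G_s}{|G_d|}\Big)^{5/2}.
\end{equation}
The droplet is thus flattened along the SOC direction, whereas the envelope in Ref.~\cite{sanchez} was taken to be spherical. If $G_d$ crosses zero linearly at $\Omega_c$, then $n_d\propto(\Omega_c-\Omega)^2$ and $N_c\propto(\Omega_c-\Omega)^{-5/2}$.

\paragraph{Self-bound quantum droplet at arbitrary density.} To go away from the critical line, we take the weak-coupling limit $a_s\to0^+$ at fixed $w$, $\nu=U_sn$ and $a_d/a_s^2$. The parameters of Ref.~\cite{xiong}, $a_sk_r\approx0.03$ and $a_d/a_s\approx-0.05$, lie in this regime.

The energy density has two terms of order $1/a_s$, the kinetic term $\phi^\dagger K\phi$ and the spin term $\frac12U_s(\phi^\dagger\sigma_z\phi)^2$. Both give non-negative energies. The first vanishes only for superpositions of the two minima, and the second then requires equal weights. The condensate is therefore the state (\ref{stripe}), up to a phase and a translation, with no higher harmonics at this order.

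The $U_d$ term and the LHY energy are both of order one. We may thus evaluate the former on the state (\ref{stripe}) and the latter at $U_d=0$. The Bogoliubov Hamiltonian becomes
\begin{equation}
H_B=\int d^3r\Big[\delta\Psi^\dagger K\,\delta\Psi+\frac\nu2:\!B^2\!:\Big],\qquad
B=v^\dagger\delta\Psi+\delta\Psi^\dagger v,\qquad v=\sigma_z\phi/\sqrt n .
\end{equation}
We have $v^*=\sigma_xv$ and, in position space, $K^*=\sigma_xK\sigma_x$. The kernel $v^\dagger e^{-Kt}v$ is therefore real, and hence symmetric. It follows that the imaginary-time correlator of $B$ at $\nu=0$ is $v^\dagger e^{-K|t|}v$, with Fourier transform
\begin{equation}
X_\omega=v^\dagger F_\omega(K)\,v\ \ge0,\qquad F_\omega(\epsilon)=\frac{2\epsilon}{\epsilon^2+\omega^2}.
\end{equation}
This operator acts on scalar functions and does not depend on the density. The band projectors $\frac12(1+\tau D/\xi)$ show that it is tridiagonal in momentum space:
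\begin{align}
d_{\mathbf q}&\equiv\langle\mathbf q|X_\omega|\mathbf q\rangle=\frac14\sum_{p_x=k_1\pm q_x}\sum_\tau\Big(1+\tau\frac{k_1p_x-w^2}{\xi}\Big)F_\omega(\epsilon_\tau),\nonumber\\
b_{\mathbf q}&\equiv\langle\mathbf q+2k_1\mathbf e_x|X_\omega|\mathbf q\rangle=\frac w4\sum_\tau\Big(1-\frac\tau\xi\Big)F_\omega(\epsilon_\tau)\Big|_{p_x=k_1+q_x},
\label{db}
\end{align}
where $p_\perp=q_\perp$.

The perturbation is quadratic in $B$, so the ground-state energy of $H_B$ is the sum of ring diagrams, $\frac12\int\frac{d\omega}{2\pi}\Tr[\ln(1+\nu X_\omega)-\nu X_\omega]$. The first ring is removed by normal ordering. The second ring describes the creation and reabsorption of one pair of atoms. Together with the regularization of $g_{\rho\rho'}$, it is the second Born term of $\frac12G_dn^2$. Separating it, we obtain the equation of state in a volume $V$:
\begin{equation}
\mathcal E=E_0n+\frac12G_dn^2+\mathcal R(\nu),\qquad
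\mathcal R(\nu)=\frac1{2V}\int\frac{d\omega}{2\pi}\Tr f(\nu X_\omega),\qquad f(x)=\ln(1+x)-x+\frac{x^2}2 .
\label{eos}
\end{equation}
It is finite and real at every density. Expanding Eq.~(\ref{amps}) to second order gives
\begin{align}
G_d&=U_d\big(1+w^2/2\big)+2\pi a_s^2w^2\Lambda(w),\nonumber\\
\Lambda(w)&=\pi+\lambda+\frac{(2-w)\sqrt{1+w}}{2w}-\frac1{2\pi}\int_1^\infty dt\bigg[(t^2-t-2k_1^2)^2J(t)-\sqrt{\frac2{t-1}}\bigg].
\label{Lambda}
\end{align}
The end values follow from Eqs.~(\ref{apm}) and (\ref{app}) at $w\to0$, and from $a_{+-}=2a_{++}$ at $w=1$:
\[
\Lambda(0)=2+\tfrac32\pi\approx6.71,\qquad
\Lambda(1)=\tfrac32\big[\pi+\sqrt2-\ln(1+\sqrt2)\big]\approx5.51 .
\]

Positivity of $X_\omega$ determines the nature of the transition. From $f''(x)=1-(1+x)^{-2}$ and $xf'(x)-f(x)=x^2\int_0^1uf''(ux)\,du$, the pressure is
\begin{equation}
n\frac{d\mathcal E}{dn}-\mathcal E=\nu^2\Big[\frac{G_d}{2U_s^2}+\Phi(\nu)\Big],\qquad
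\Phi(\nu)=\frac1{2V}\int\frac{d\omega}{2\pi}\int_0^1u\,du\,\Tr\Big\{X_\omega^2\big[1-(1+u\nu X_\omega)^{-2}\big]\Big\}.
\end{equation}
Each positive eigenvalue of $X_\omega$ contributes a strictly increasing, concave function of $\nu$ that vanishes at $\nu=0$. Hence $\Phi$ has the same properties. It is also unbounded, because $\int d\omega\Tr X_\omega^2/V$ diverges at large momenta.

For $G_d\ge0$ the pressure is therefore positive and increasing, and there is no liquid at any density. For $G_d<0$ the pressure has exactly one zero,
\begin{equation}
U_sn_d=\Phi^{-1}\big(|G_d|/2U_s^2\big).
\end{equation}
This zero is the global minimum of the energy per particle, and the compressibility there is positive. The droplet density is an increasing convex function of $|G_d|$ and vanishes continuously at $G_d=0$. In particular, no first-order transition pre-empts the line (\ref{line}) at weak coupling. The same argument applies to the uniform condensate for $w\ge1$, and hence to the line (\ref{line2}).

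In Appendix B we show that
\begin{equation}
\mathcal R(\nu)=\begin{cases}
C(1-w^2)^2\,\nu^{5/2}+\kappa(w)\,\nu^3+o(\nu^3), & \nu\to0,\\[3pt]
C\,\big\langle(1+w\cos\varphi)^{5/2}\big\rangle\,\nu^{5/2}+o(\nu^{5/2}), & \nu\to\infty,
\end{cases}
\label{limits}
\end{equation}
where the angular brackets denote the average over $\varphi$ and $\kappa$ is given by Eq.~(\ref{kappa}). The first line independently confirms Eq.~(\ref{universal}), since $G_s\to U_sk_1^2$ in this limit. We now restore $k_r$ and put $\bar n=U_sn/E_r$, which differs from the variable of Eq.~(\ref{fit}) only at higher order. The low-density expansion is then Eq.~(\ref{fit}) plus a term $c_4\bar n^2$, with $c_0=-w^2$ and
\begin{equation}
c_1=\frac{a_d}{2a_s}\Big(1+\frac{w^2}2\Big),\qquad
c_2=\frac{a_sk_r}4\,w^2\Lambda,\qquad
c_3=\frac{16\sqrt2}{15\pi}\,a_sk_r\,(1-w^2)^2,\qquad
c_4=2\pi a_sk_r\,\kappa .
\label{coeffs}
\end{equation}

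These formulas explain the nearly quadratic growth of $c_2$ seen in the numerical work. For $ak_r=0.0296$ and $a'=-1.1a$, the estimate $\Lambda\approx\Lambda(1)$ puts the zero of $c_1+c_2$ at $\Omega_c\approx3.5E_r$, the value found in Ref.~\cite{xiong}. The fitted coefficient $2.17$ of $(\Omega/E_r)^2$ in Ref.~\cite{sanchez} corresponds to $\pi\Lambda/8$, whose end values are $2.64$ and $2.16$. That fit also contains an $\Omega$-independent part of $c_2$. Such a part must vanish, because at $\Omega=0$ the SOC can be gauged away.

The agreement is poorer at small RC, where the critical SOC is too strong for the Bogoliubov approximation. For $\Omega=E_r/2$ and $a'=-1.1a$, Eqs.~(\ref{apm}), (\ref{app}) and (\ref{line}) give a critical $ak_r\approx0.5$, compared with $0.32$ in Ref.~\cite{xiong}.

The main disagreement concerns $c_3$. At $\Omega=3E_r$ it has dropped to $49/256$ of its value without RC. A constant $c_3$ underestimates the droplet density at the critical line by the factor $(1-w^2)^{-4}$, which is about $27$ at this RC. Equation~(\ref{limits}) suggests why the fits missed this. The ratio $\mathcal R/(C\nu^{5/2})$ starts below one at low density and ends above one at high density, so a fit over intermediate densities sees little dependence on $\Omega$.

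As $w\to1$, $c_3$ vanishes but the three-body coefficient does not:
\begin{equation}
c_4\to\frac5{32}\big[\pi-\ln(1+\sqrt2)\big]a_sk_r\approx0.353\,a_sk_r .
\label{c4}
\end{equation}
Keeping both terms, the zero-pressure condition at small $\bar n$ gives
\begin{equation}
\sqrt{\bar n_d}=\frac{4|c_1+c_2|}{3c_3+\sqrt{9c_3^2+32c_4|c_1+c_2|}} .
\end{equation}
The quadratic law of Ref.~\cite{xiong}, $\bar n_d=4(c_1+c_2)^2/9c_3^2$, holds only for $|c_1+c_2|\ll9c_3^2/32c_4$. This window closes as $(1-w^2)^4$. Outside it, at small $\bar n_d$, the density grows linearly: $\bar n_d=|c_1+c_2|/2c_4$.

\paragraph{Conclusion and Discussion.} The stripes of a spin-orbit-coupled condensate have now been imaged in situ \cite{chisholm}, and droplets are available in $^{39}$K, where $a_{\uparrow\uparrow}\ne a_{\downarrow\downarrow}$. Our matrices $\Pi^P$ do not depend on the interactions, so they cover this case too. In Eq.~(\ref{amps}) one takes $\mathsf a$ to have eigenvalues $a_{\uparrow\uparrow}$, $a_{\downarrow\downarrow}$ and $a_{\uparrow\downarrow}$ in the corresponding spin states. Exchanging the first two gives $a_{--}$, and the critical line becomes $a_{+-}=-\sqrt{a_{++}a_{--}}$.

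In conclusion, we have located the liquid-gas boundary of the striped droplet to all orders in the scattering lengths, and have derived its weak-coupling equation of state at all densities. The RC lowers the droplet density by generating a two-body repulsion. It also weakens the LHY term, which a three-body term replaces near $\Omega=4E_r$.

The many-body results rest on the standard dilute-gas and Bogoliubov expansions, and two questions remain open. First, away from weak coupling Eq.~(\ref{line}) locates the onset of the dilute liquid, but we have not excluded a denser phase. Second, Eq.~(\ref{eos}) assumes a binding energy per particle well below the barrier $(1-w)^2E_r$ between the minima. This holds at fixed $w<1$ as $a_sk_r\to0$, and also close to the critical line. We have not determined where a more strongly bound stripe liquid gives way to a uniform one.

\subsection*{Appendix A: Pair propagators}

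\emph{Zero total momentum.} Write $A=q^2+A_0$, where at threshold $A_0=1+w^2$ for $w\le1$ and $A_0=2w$ for $w\ge1$. State 1 decouples and gives $\Pi^0_{11}=-\sqrt{A_0}$. With $\xi^2=q_x^2+w^2$, the other elements of $\mathcal G=(A+M)^{-1}$ are
\[
\mathcal G_{33}=\frac{A}{A^2-4\xi^2},\qquad
\mathcal G_{23}=\frac{-2w}{A^2-4\xi^2},\qquad
\mathcal G_{22}=\frac1A+\frac{w^2}{\xi^2}\Big(\mathcal G_{33}-\frac1A\Big).
\]
We have $A\mp2\xi=q_\perp^2+(\xi\mp r_1)(\xi\mp r_2)$, where $r_1=r_2=1$ for $w\le1$, and $r_1=w$, $r_2=2-w$ for $w\ge1$. Let $\beta_j=\sqrt{w^2-r_j^2}$. After a partial-fraction decomposition, the integral over $q_\perp$ produces logarithms of these factors. The remaining integrals over the real $q_x$ axis are
\begin{gather*}
\int dq_x\ln\Big|1+\frac{\beta^2}{q_x^2}\Big|=2\pi\,\mathrm{Re}\,\beta,\qquad
\int\frac{dq_x}{\xi^2}\ln|q_x^2+\beta^2|=\frac{2\pi}w\ln|w+\beta|,\\
\int\frac{dq_x}{\xi}\ln\Big|\frac{\xi+r}{\xi-r}\Big|=2\pi\,\mathrm{Re}\arcsin\frac rw .
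\end{gather*}
The last one follows by differentiating in $r$: the derivative is $2\pi/\sqrt{w^2-r^2}$ for $|r|<w$ and zero for $|r|>w$. Thus
\begin{equation}
\Pi^0_{33}=-\frac12\sum_j\mathrm{Re}\,\beta_j,\quad
\Pi^0_{23}=-\frac w2\sum_j\mathrm{Re}\arcsin\frac{r_j}w,\quad
\Pi^0_{22}=-\sqrt{A_0}-\frac w2\sum_j\ln\frac{|w+\beta_j|}{w+\sqrt{A_0}}.
\label{Pi0gen}
\end{equation}
For $w\le1$, $\beta_j=ik_1$ and $|w+\beta_j|=1$, which gives Eq.~(\ref{Pi0}). For $w\ge1$, $\beta_1=0$ and $\beta_2=2\sqrt{w-1}$, which gives Eq.~(\ref{line2}).

\emph{Total momentum $2k_1$.} Here $A=q^2+2$, and we put $A=2t$. Eliminating the singlet changes the $33$ element of $A+M$ to $A-4q_x^2/A$. Let $\mathsf B$ be the block of $A+M$ in states 1 and 2. Block inversion gives, in the triplet space,
\[
\mathcal G=\mathsf B^{-1}\oplus0+\frac{16A\,\boldsymbol\chi\boldsymbol\chi^T}{(A^2-4k_1^2)\,\Delta},\qquad
\Delta=A^2(A^2-4)-4q_x^2(A^2-4k_1^2).
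\]
The eigenvalues of $\mathsf B$ are $q^2+2\mp2k_1$, with eigenvectors $(1,\pm1)$. They contribute $-\sqrt{2\mp2k_1}$, which is the first matrix in Eq.~(\ref{Pi1}). For the second term we use
\[
4\pi\int_{\mathbf q}=\frac1{2\pi}\int_2^\infty dA\int_{-\sqrt{A-2}}^{\sqrt{A-2}}dq_x,\qquad
\int_{-\sqrt{A-2}}^{\sqrt{A-2}}\frac{dq_x}{\Delta}=\frac{\artanh\eta}{A\sqrt{(A^2-4)(A^2-4k_1^2)}} .
\]
In the same variables the subtraction $1/q^2$ becomes $\pi^{-1}\int_1^\infty dt\sqrt{2/(t-1)}$. This completes Eq.~(\ref{Pi1}).

\emph{Weak RC.} To order $w^2$ only $|{\uparrow\uparrow}\rangle$ and $|3\rangle$ enter $a_{++}$, with incoming amplitudes $\cos^2\frac\theta2$ and $-w/\sqrt2$. At $k_1=1$ and $t=1+q^2/2$, we have $\artanh\eta=\frac12\ln[(q^2+2q+2)/(q^2-2q+2)]$. Its Mellin transform is
\[
\mathcal M(z)=\int_0^\infty q^{z-1}\artanh\eta\,dq=\frac{2^{z/2}\,\pi\sin(\pi z/4)}{z\cos(\pi z/2)},\qquad |z|<1,
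\]
and its continuation to $z=\pm2$ gives the finite parts of the corresponding divergent integrals.

In the $\uparrow\uparrow$ element of Eq.~(\ref{Pi1}), the region $t-1\sim w^2$ contributes $(2w^2/\pi)\int_0^\infty dq/(q^2+w^2)=w$. This cancels the contribution $-\sqrt{2-2k_1}=-w+O(w^3)$ of the first matrix, and the finite part remains. To leading order,
\[
\Pi_{\uparrow\uparrow,\uparrow\uparrow}=\frac{2w^2}\pi\mathcal M(-2)=-\frac{w^2}2,\qquad
\Pi_{\uparrow\uparrow,3}=-\frac{\sqrt2\,w}\pi\mathcal M(0)=-\frac{\pi w}{2\sqrt2},\qquad
\Pi_{33}=\frac{\mathcal M(2)}\pi=-1 .
\]
Inverting the resulting $2\times2$ matrix in Eq.~(\ref{amps}) gives Eq.~(\ref{app}).

\subsection*{Appendix B: Limits of the equation of state}

\emph{Low density.} For each $\mathbf q$ with $|q_x|\le k_1$, $X_\omega$ is a positive tridiagonal matrix on the momenta $\mathbf q+2jk_1\mathbf e_x$ with integer $j$. It is unbounded only near $\omega=0$, $\mathbf q=0$. Define
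\[
F_*=k_1^2\,F_\omega\big(\tfrac12q_\perp^2+\tfrac12k_1^2q_x^2\big).
\]
In Eq.~(\ref{db}) the lower-band weight $\frac12[1+(k_1p_x-w^2)/\xi]$ equals $k_1^2$ at $p_x=k_1$ and has a double zero at $p_x=-k_1$. Corrections odd in $q_x$ cancel between the two values of $p_x$. Near the origin, therefore, $d_{\mathbf q}=F_*+O(1)$, while the block with $j\neq0$ stays bounded.

By positivity, the largest eigenvalue lies between $d_{\mathbf q}$ and $d_{\mathbf q}$ plus the norm of that block. By interlacing, the other eigenvalues are bounded by those of the block. Since $0\le f'(x)\le x^2$, near the origin
\[
\big|\Tr f(\nu X_\omega)-f(\nu F_*)\big|\le\mathrm{const}\times\nu^3(1+F_*^2),
\]
and the right-hand side is integrable there. Away from the origin, $f(x)\le x^3/3$ provides an integrable bound. After subtracting $f(\nu F_*)$ and dividing by $\nu^3$, we may thus let $\nu\to0$ under the integral.

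The subtracted term is the ordinary LHY integral. Indeed,
\[
\int\frac{d\omega}{2\pi}f\big(\nu F_\omega(\epsilon)\big)=\sqrt{\epsilon(\epsilon+2\nu)}-\epsilon-\nu+\frac{\nu^2}{2\epsilon},
\qquad\text{so}\qquad
\frac12\int\frac{d\omega}{2\pi}\int_{\mathbf q}f(\nu F_*)=\frac{C}{k_1}(k_1^2\nu)^{5/2}.
\]
This gives the first line of Eq.~(\ref{limits}), with
\begin{equation}
\kappa(w)=\frac16\int\frac{d\omega}{2\pi}\int_{\mathbf q}\Big[d_{\mathbf q}^3+3\big(d_{\mathbf q}+d_{\mathbf q+2k_1\mathbf e_x}\big)b_{\mathbf q}^2-F_*^3\Big].
\label{kappa}
\end{equation}

\emph{High density.} For $\nu\to\infty$ the integral is dominated by $q^2\sim|\omega|\sim\nu$. There $d_{\mathbf q}\to F_\omega(q^2/2)$ and $b_{\mathbf q}\to\frac w2F_\omega(q^2/2)$, and both vary slowly from one $j$ to the next. The local spectrum of the tridiagonal matrix is then $(1+w\cos\varphi)F_\omega(q^2/2)$, with $\varphi$ uniformly distributed. This gives the second line of Eq.~(\ref{limits}). By convexity, the average appearing there exceeds one for $w>0$.

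\emph{The limit $w\to1$.} In the region $|q_x|\lesssim k_1$ the lower-band weights are $O(k_1^2)$ and the energies are $O(k_1^4)$. This region contributes $O(k_1^3)$ to Eq.~(\ref{kappa}), and so does $F_*^3$ outside it. Elsewhere $d_{\mathbf q}\to\sum_\tau W_\tau F_\omega(\epsilon_\tau)$ with $W_\tau=\frac12(1-\tau/\xi)$, and $b_{\mathbf q}\to d_{\mathbf q}/2$. The integrand therefore tends to $\frac52d_{\mathbf q}^3$. We use
\[
\int\frac{d\omega}{2\pi}F_\omega(\epsilon_1)F_\omega(\epsilon_2)F_\omega(\epsilon_3)=\frac2{(\epsilon_1+\epsilon_2)(\epsilon_1+\epsilon_3)}+\text{two cyclic permutations}
\]
and integrate over $q_\perp$. With $\xi^2=q_x^2+1$,
\begin{align*}
\kappa(1)&=\frac52\int_{\mathbf q}\sum_\tau W_\tau\Big(\sum_{\tau'}\frac{W_{\tau'}}{\epsilon_\tau+\epsilon_{\tau'}}\Big)^2\\
&=\frac5{64\pi^2}\int dq_x\bigg[\frac1{\xi^2}+\frac{q_x^2}{\xi^2(q_x^2+2)}+\frac{q_x^2}{\xi^3}\ln\frac{\xi+1}{\xi-1}+\frac{q_x^2}{\xi^4}\ln\frac{q_x^2}{q_x^2+2}\bigg].
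\end{align*}
The four integrals equal $\pi$, $\pi(\sqrt2-1)$, $\pi(\pi-2)$ and $\pi[2-\sqrt2-\ln(1+\sqrt2)]$. The last two follow by differentiating with respect to the constant inside the logarithm, as in Appendix A. Their sum gives $\kappa(1)=5[\pi-\ln(1+\sqrt2)]/(64\pi)$, and hence Eq.~(\ref{c4}).

\end{document}
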